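\documentclass[11pt]{amsart}

\usepackage{latexsym,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study closed hypersurfaces in warped product manifolds on which the quotient $\frac{\cH_{2k+1}}{\cH_{2k}}$ of Gauss-Bonnet mean curvatures is constant. The rigidity theorem of Wu and Xia for this quotient requires a semi-definite generalized Einstein tensor, star-shapedness and a log-convex warping function. For nonpositively curved warped products over space forms, we remove the first assumption and replace the second by a topological one. For star-shaped hypersurfaces over spherical fibers and $2k\leq n-3$, we also replace log-convexity by a weaker condition which is sharp. The proofs rest on a real-rootedness property of the Gauss-Bonnet curvatures and on a Newton type inequality involving the ambient curvature. Examples show that semi-definiteness cannot be removed for general fibers.
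\end{abstract}

\title[Constant curvature quotients without ellipticity]{Rigidity for constant Gauss-Bonnet curvature quotients without an ellipticity assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Sigma^{n-1}$ be a closed hypersurface in a Riemannian manifold $(M^n,\bar g)$, with unit normal $\nu$ and second fundamental form $h=\bar\nabla\nu$. The induced metric determines the Gauss-Bonnet curvatures $L_k$ and the generalized Einstein tensors $E_{(k)}$, which for $k=1$ are the scalar curvature and the Einstein tensor. When $\Sigma$ moves with velocity $\nu$, a formula of Lovelock \cite{Lovelock} gives
$$\frac{d}{dt}\bigg|_{t=0}\int_{\Sigma_t}L_k\,d\mu_t=\int_\Sigma -2E_{(k)}^{ij}h_{ij}\,d\mu .$$
For $k=0$ this is the first variation of area. Following \cite{WX}, we write
$$\cH_{2k}:=L_k,\qquad \cH_{2k+1}:=-2E_{(k)}^{ij}h_{ij}.$$
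In $\R^n$ these are constant multiples of the elementary symmetric functions $\sigma_{2k}$ and $\sigma_{2k+1}$ of the principal curvatures. In general they also involve the curvature of $M$ along the tangent planes of $\Sigma$.

Our ambient spaces are the warped product manifolds
$$M=I\times_\la N^{n-1},\qquad \bar g=dr^2+\la(r)^2g_N,$$
where $I$ is an open interval, $\la$ is smooth and positive, and $N$ is closed and connected. We write $N(\kappa)$ for a fiber of constant sectional curvature $\kappa$. All hypersurfaces are smooth, connected, immersed and two-sided. The conditions imposed on $\la$ below are only needed on the range $r(\Sigma)$ of the height function.

Rigidity for hypersurfaces with a constant curvature function is a classical subject, see Hsiung \cite{Hs} and Alexandrov \cite{A}. In warped products, the mean curvature and the functions $\sigma_k$ were treated by Montiel \cite{Mon}, Al\'ias-Impera-Rigoli \cite{AIR}, Brendle \cite{Brendle} and Brendle-Eichmair \cite{BE}. The quotients $\sigma_k/\sigma_l$ were studied by Koh \cite{Koh} in space forms and by Wu-Xia \cite{WX2} in warped products. More recently, Sheng-Wang-Wu \cite{SWW,SWW2} considered shifted mean curvatures and their linear combinations. The papers \cite{WX2,SWW} also contain results on $L_k$ in space forms under convexity assumptions.

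For the quotient $\frac{\cH_{2k+1}}{\cH_{2k}}$ on closed hypersurfaces, the best result known to us outside the space forms is still Theorem 1.1 of Wu and Xia \cite{WX}. It asserts that $\Sigma$ is a slice $\{r_0\}\times N$ if $\cH_{2k}$ has no zero, the quotient is constant, and
\begin{enumerate}[(a)]
\item $E_{(k)}$ is semi-definite on $\Sigma$;
\item $\Sigma$ is star-shaped, that is, $\langle\p_r,\nu\rangle\geq0$;
\item $\la\la''-(\la')^2\geq0$.
\end{enumerate}
(The case where $\la$ is constant on an interval has to be excluded, see Proposition \ref{general} and Example \ref{ex3}.) Condition (a) is an ellipticity assumption on the unknown hypersurface. For $\sigma_k$ one usually obtains ellipticity from a convex point and G\aa rding's theory \cite{Garding}. That argument does not carry over directly, since $\cH_{2k}$ is inhomogeneous and is not a function of the principal curvatures alone. When $\kappa<0$ its sign on the slices is $(-1)^k$, so it need not even be positive.

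We call a closed hypersurface \emph{upright} if $\nu$ can be chosen so that $\nu=\p_r$ at some maximum point of $r$ and at some minimum point of $r$. Star-shaped hypersurfaces are upright. So is every embedded hypersurface homologous to a slice: it separates the two ends of $M$, and we let $\nu$ point to the upper side. Our first result removes (a) and weakens (b).

\begin{theo}\label{thm1}
Let $1\leq k<\frac{n-1}{2}$ and let $M^n=I\times_\la N(\kappa)$ satisfy
\begin{equation}\label{cond1}
\la\la''-(\la')^2\geq0\quad\text{and}\quad(\la')^2\geq\kappa .
\end{equation}
Let $\Sigma$ be a closed upright hypersurface in $M$ on which $\cH_{2k}$ has no zero. If $\frac{\cH_{2k+1}}{\cH_{2k}}$ is constant, then $\Sigma$ is a slice $\{r_0\}\times N$, and the constant equals $(n-1-2k)\la'(r_0)/\la(r_0)$.
\end{theo}

The second condition in \eqref{cond1} is empty for $\kappa\leq0$. Given the first, it says that $M$ has nonpositive sectional curvature. Thus Theorem \ref{thm1} applies to all Kottler-Schwarzschild manifolds with $\kappa=0$ or $-1$, which are the main examples in \cite{WX}. For $\kappa=0$ the slices are flat, and the conclusion means that no such hypersurface exists.

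Some restriction on the fiber is necessary. For every $k\geq1$ and $n\geq2k+3$, Example \ref{ex1} gives non-constant graphs with constant quotient in a nonpositively curved warped product with strictly log-convex $\la$. Small geodesic spheres in $\R\times_{\cosh r}N(-1)$ show that uprightness cannot be dropped either.

For spherical fibers we can go beyond (c), again without assuming (a).

\begin{theo}\label{thm2}
Let $1\leq k\leq\frac{n-3}{2}$, $\kappa>0$, and let $M^n=I\times_\la N(\kappa)$ satisfy
\begin{equation}\label{cond2}
\la\la''-(\la')^2\geq-\kappa\quad\text{and}\quad(\la')^2\geq\kappa .
\end{equation}
Let $\Sigma$ be a closed star-shaped hypersurface in $M$ on which $\cH_{2k}$ has no zero. If $\frac{\cH_{2k+1}}{\cH_{2k}}$ is constant, then either $\Sigma$ is a slice, or $\Sigma$ is totally umbilical and $\bar g$ has constant curvature on $r(\Sigma)\times N$.
\end{theo}

The first inequality in \eqref{cond2} is the one familiar from constant mean curvature \cite{Mon,Brendle}. By Example \ref{ex2}, $-\kappa$ cannot be replaced by any smaller number.

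The anti-de Sitter-Schwarzschild manifold, where $N=\mathbb S^{n-1}$ and $(\la')^2=1+\la^2-2\mass\la^{2-n}$, does not satisfy (c). For this space we obtain the following.

\begin{coro}\label{ads}
Let $1\leq k\leq\frac{n-3}{2}$, and let $\Sigma$ be a closed star-shaped hypersurface in the anti-de Sitter-Schwarzschild manifold of mass $\mass>0$. Suppose that $\cH_{2k}$ has no zero and that $\frac{\cH_{2k+1}}{\cH_{2k}}$ is constant. Then $\Sigma$ is a slice in each of the following cases:
\begin{enumerate}[(i)]
\item $\la^n\geq2\mass$ on $\Sigma$;
\item $\mass\geq\frac12$ and $E_{(k)}$ is semi-definite on $\Sigma$.
\end{enumerate}
\end{coro}

The hyperbolic space was left aside in \cite{WX}. There we need neither star-shapedness nor embeddedness, and every $k$ is allowed.

\begin{theo}\label{thm3}
Let $1\leq k<\frac{n-1}{2}$. A closed immersed hypersurface in $\mathbb H^n$ on which $\cH_{2k}$ has no zero and $\frac{\cH_{2k+1}}{\cH_{2k}}$ is constant is a geodesic sphere.
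\end{theo}

In $\mathbb H^n$ the equation is a linear relation among shifted mean curvatures. Relations of this type are treated in \cite[Theorem 1.2]{SWW} under the assumption that the eigenvalues of $h-g$ lie in the closed G\aa rding cone $\overline{\Gamma^+_{2k+1}}$. Theorem \ref{thm3} needs no such assumption.

The proofs have two ingredients. The first is that, in nonpositive curvature, replacing $h$ by $h-tg$ turns $\cH_{2k}$ into a polynomial in $t$ with only real roots. As in G\aa rding's argument, the number of positive roots is then constant on $\Sigma$. It turns out to be $2k$ for $\kappa>0$, but $k$ for $\kappa<0$. Knowing this number suffices to compare $\Sigma$ with the slices at its highest and lowest points, in the manner of \cite{Mon,AIR,WX}. The second ingredient is a Newton type inequality, Proposition \ref{newton}, which absorbs the ambient curvature terms of both the Gauss and the Codazzi equations.

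We do not know whether Theorem \ref{thm2} holds in the remaining case $2k=n-2$. Our algebraic arguments also do not apply where $(\la')^2<\kappa$, as in the hemisphere or the Schwarzschild manifold.

\section{Preliminaries}

Throughout we put $m=n-1$ and assume $1\leq k<\frac m2$. In terms of the generalized Kronecker delta and the curvature tensor of the induced metric $g$, the function $L_k$ and the tensor $T:=-2E_{(k)}$ are
\begin{align*}
L_k&=\frac1{2^k}\delta^{i_1\cdots i_{2k}}_{j_1\cdots j_{2k}}{R_{i_1i_2}}^{j_1j_2}\cdots{R_{i_{2k-1}i_{2k}}}^{j_{2k-1}j_{2k}},\\
T^i_j&=\frac1{2^k}\delta^{i\,i_1\cdots i_{2k}}_{j\,j_1\cdots j_{2k}}{R_{i_1i_2}}^{j_1j_2}\cdots{R_{i_{2k-1}i_{2k}}}^{j_{2k-1}j_{2k}}.
\end{align*}
The tensor $T$ is symmetric and divergence-free \cite{Lovelock}, and $\tr T=(m-2k)\cH_{2k}$. Let $\phi(r)$ be a primitive of $\la(r)$, and set
$$\Theta=\langle\p_r,\nu\rangle,\qquad u=\la\Theta,\qquad b=\frac{\la'}{\la},\qquad a=\frac{\cH_{2k+1}}{(m-2k)\cH_{2k}}=\frac{T^{ij}h_{ij}}{\tr T}.$$
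The identity $\bar\nabla(\la\p_r)=\la'\,\mathrm{id}$ gives, on $\Sigma$,
\begin{equation}\label{hess}
\nabla^2\phi=\la'g-uh,\qquad\nabla u=h(\nabla\phi),
\end{equation}
and hence
\begin{equation}\label{Lphi}
T^{ij}\nabla_i\nabla_j\phi=(m-2k)\,\cH_{2k}\,(\la'-au).
\end{equation}
For an upright $\Sigma$ we write $r(\Sigma)=[r_-,r_+]$ and denote by $p_\pm$ any points with $r=r_\pm$ and $\Theta=1$. By \eqref{hess},
\begin{equation}\label{extreme}
h\geq b(r_+)g\ \text{ at }p_+,\qquad h\leq b(r_-)g\ \text{ at }p_- .
\end{equation}

Next we introduce an algebraic notation. For symmetric $2$-tensors $A_1,\dots,A_l$ with $l\leq m$, let
$$D(A_1\cdots A_l)=\frac{(m-l)!}{m!}\,\delta^{i_1\cdots i_l}_{j_1\cdots j_l}(A_1)^{j_1}_{i_1}\cdots(A_l)^{j_l}_{i_l},\qquad D(1)=1 .$$
This expression is symmetric and multilinear, and it does not change when a factor $g$ is deleted. So $D$ extends linearly to polynomials of degree at most $m$ in symmetric tensors, with $g$ identified with $1$. \emph{Products inside $D$ are formal commutative products, not compositions.} For example, $D(h^l)=\sigma_l(h)/\binom ml$. A monomial in which a tensor of rank one occurs twice contributes zero.

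From now on, unless stated otherwise, the fiber is $N(\kappa)$ and $(\la')^2\geq\kappa$. Define
$$s=\frac{\sqrt{(\la')^2-\kappa}}{\la},\qquad q=\frac{\la\la''-(\la')^2+\kappa}{\la^2},\qquad W=q\,dr\otimes dr|_{T\Sigma}.$$
These satisfy
\begin{equation}\label{sq}
b^2-s^2=\frac\kappa{\la^2},\qquad s^2+q=\frac{\la''}\la,\qquad(s^2)'=2bq .
\end{equation}
The sectional curvature of $M$ is $-s^2$ on planes tangent to a slice and $-s^2-q$ on planes containing $\p_r$. The Gauss and Codazzi equations read
\begin{align}
{R_{ij}}^{pl}&=\big(h_i^ph_j^l-s^2\delta_i^p\delta_j^l-W_i^p\delta_j^l-\delta_i^pW_j^l\big)-(p\leftrightarrow l),\label{gauss}\\
\nabla_ih_{lj}-\nabla_lh_{ij}&=q\Theta\,(\nabla_ir\,g_{lj}-\nabla_lr\,g_{ij}).\label{codazzi}
\end{align}
Put $\cR=h^2-s^2-2W$ and
\begin{equation}\label{defP}
P_0=D(\cR^k),\qquad P_1=D(\cR^kh),\qquad P_2=D\big(\cR^k(h^2-W)\big),
\end{equation}
where $P_2$ is defined only if $2k+2\leq m$. By \eqref{gauss}, each factor $\frac12{R_{ij}}^{pl}$ contracted with a Kronecker delta may be replaced by $\cR$. Hence, for any symmetric tensor $C$,
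\begin{equation}\label{HP}
\cH_{2k}=\frac{m!}{(m-2k)!}P_0,\qquad T^{ij}C_{ij}=\frac{m!}{(m-2k-1)!}D(\cR^kC),\qquad a=\frac{P_1}{P_0}.
\end{equation}

We shall use the following Minkowski type formula. Its Codazzi term is analogous to the one in the formulas for $\sigma_k$ in \cite{BE,WX2}.

\begin{prop}\label{mink}
If $2k+2\leq m$, then every closed hypersurface satisfies
$$\int_\Sigma\la'P_0\,d\mu=\int_\Sigma uP_1\,d\mu,\qquad\int_\Sigma\la'P_1\,d\mu=\int_\Sigma uP_2\,d\mu .$$
\end{prop}

\begin{proof}
The first formula follows by integrating $T^{ij}\nabla_i\nabla_j\phi$. For the second, let
$$S^i_j=\frac{(m-2k-2)!}{2^k\,m!}\,\delta^{i\,l\,i_1\cdots i_{2k}}_{j\,p\,j_1\cdots j_{2k}}\,h_l^p\,{R_{i_1i_2}}^{j_1j_2}\cdots{R_{i_{2k-1}i_{2k}}}^{j_{2k-1}j_{2k}},$$
so that $S^i_jC^j_i=D(\cR^khC)$. In $\nabla_iS^i_j$ the derivatives of the curvature factors drop out by the second Bianchi identity. By \eqref{codazzi} and the antisymmetry in $i,l$, the factor $\nabla_ih_l^p$ may be replaced by $q\Theta\nabla_ir\,\delta_l^p$. Since $q\Theta\nabla_ir\nabla^j\phi=uW_i^j$, we obtain
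$$\nabla_i(S^i_j\nabla^j\phi)=uD(\cR^kW)+D\big(\cR^kh(\la'-uh)\big)=\la'P_1-uP_2 .$$
It remains to integrate over $\Sigma$.
\end{proof}

The rest of this section collects some facts on polynomials. For a polynomial $f(x)=\sum f_jx^j$ of degree at most $l$ and $z\in\C^l$, the polarization of $f$ is
$$f[z]=\sum_jf_j\,\sigma_j(z)\Big/\binom lj .$$
Write $\one=(1,\dots,1)$ and $z+t=z+t\one$. Then $f[t\one]=f(t)$, and $f[z+t]$ is the polarization of $f(x+t)$. If $z$ is the vector of eigenvalues of $h$, then $D(f(h))=f[z]$. We use the following classical theorem, see \cite[Section 4]{Wagner}.

\medskip
\noindent\textbf{Grace-Walsh-Szeg\H o theorem.} \emph{Let $f$ be a complex polynomial of degree at most $l$. If $z_1,\dots,z_l$ lie in an open or closed half-plane, then $f[z]=f(\zeta)$ for some $\zeta$ in that half-plane.}
\medskip

Let $\C_+$ be the open upper half-plane. A polynomial in $l$ variables is called \emph{stable} if it has no zero in $\C_+^l$. By the theorem, $f[z]$ is stable whenever $f$ has only real roots. The next three lemmas are standard in substance (compare \cite{Garding,Wagner,HRW}), and we prove them in the form that we need.

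\begin{lemm}\label{mono}
Let $F$ be a real stable polynomial in $l$ variables. Suppose that the degree and the leading coefficient of $t\mapsto F(z-t)$ do not depend on $z$. Then for $z\in\R^l$ the roots of this polynomial are real. Listed in increasing order, they are continuous and nondecreasing in each $z_i$.
\end{lemm}

\begin{proof}
Stability excludes roots with $\im t<0$, and conjugation excludes those with $\im t>0$. Let $v\in\R^l$ have positive entries, and let $t(\theta)$ be the $j$-th root at $z+\theta v$. This function is continuous, and analytic outside a finite set. If $t'(\theta_0)<0$, then for $\theta=\theta_0+i\varepsilon$ with small $\varepsilon>0$ the point $z+\theta v-t(\theta)$ is a zero of $F$ in $\C_+^l$, which is impossible. Vectors $v$ with nonnegative entries are covered by continuity.
\end{proof}

Let $\mathcal Z$ be the set of real polynomials with only real roots and positive leading coefficient. For $f\in\mathcal Z$ of degree at most $l$ and $z\in\R^l$, define
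$$\tau_f(z)=\text{the smallest root of }t\mapsto f[z-t],$$
with $\tau_f=+\infty$ for constant $f$. Thus $f[z]>0$ if $\tau_f(z)>0$, and $f[z]=0$ if $\tau_f(z)=0$. For $\tilde f,f\in\mathcal Z$ we write $\tilde f\preceq f$ if the list of roots of $\tilde f$ arises from that of $f$ by deleting some roots and decreasing some others.

\begin{lemm}\label{tau}
For polynomials in $\mathcal Z$ of degree at most $l$, the following hold.
\begin{enumerate}[(i)]
\item $\tau_f$ is nondecreasing in each $z_i$. If $\beta$ is the largest root of $f$, then $\min_iz_i-\beta\leq\tau_f(z)\leq\max_iz_i-\beta$.
\item If $f_j\to f$ coefficientwise, $f$ is not constant, and the roots of the $f_j$ have a common upper bound, then $\tau_{f_j}(z)\to\tau_f(z)$.
\item If $\tilde f\preceq f$, then $\tau_{\tilde f}\geq\tau_f$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (i) follows from Lemma \ref{mono} and $\tau_f(c\one)=c-\beta$.

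In (ii), Hurwitz's theorem gives $\limsup\tau_{f_j}(z)\leq\tau_f(z)$. The sequence is bounded below by (i), and each of its limit points is a root of $f[z-t]$. This proves (ii).

For (iii), fix $z\in\R^l$ and consider $F(y)=\big(\prod_j(x+y_j)\big)[z]$. The Grace-Walsh-Szeg\H o theorem for the closed upper half-plane shows that $F$ is stable. Moreover $F(y-t)=\big(\prod_j(x+y_j)\big)[z-t]$. So by Lemma \ref{mono}, decreasing a root $-y_j$ does not decrease $\tau$. To delete this root, divide by $y_j$, let $y_j\to+\infty$ and use (ii).
\end{proof}

\begin{lemm}\label{umbilic}
Let $f\in\mathcal Z$ have degree at most $m-2$, and let $z\in\R^m$ and $a\in\R$ satisfy $f(a)\neq0$ and $f[z]\neq0$. If $((x-a)f)[z]=((x-a)^2f)[z]=0$, then $z=a\one$.
\end{lemm}

\begin{proof}
After a translation, $a=0$. Consider the binary form
$$G(X,Y)=\prod_i(z_iX+Y)=\big((xX+Y)^m\big)[z].$$
Apply $\p_X-\beta\p_Y$ for each root $\beta$ of $f$, and then apply $\p_Y$ until the degree is two. The result is a nonzero multiple of $((xX+Y)^2f)[z]=f[z]Y^2$. By Rolle's theorem, each intermediate form is a product of real linear forms. Since $f(0)\neq0$, each direction $v$ of differentiation is transversal to the line $Y=0$.

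Rolle's theorem also shows that a root of multiplicity $e\geq2$ of the derivative of a real-rooted polynomial is a root of multiplicity $e+1$ of the polynomial. Using this on the lines $(1,0)+\R v$, we gain one factor $Y$ each time a differentiation is undone. Hence $Y^m$ divides $G$, and $z=0$.
\end{proof}

\section{Real roots and a Newton type inequality}

This section is purely algebraic. Let $s\geq0$, and let $h,W$ be symmetric tensors on $\R^m$ with $\operatorname{rank}W\leq1$. Define $P_0,P_1,P_2$ by \eqref{defP}, and put
$$Q=\tr W,\qquad\psi(x)=(x^2-s^2)^k,\qquad\chi(x)=(x^2-s^2)^{k-1}.$$
Inside $D$ we have $\cR^k=\psi(h)-2kW\chi(h)$.

Choose an orthonormal basis such that $W=Q\,e_1\otimes e_1$ and the restriction of $h$ to $e_1^\perp$ is diagonal, with entries $\eta=(\eta_2,\dots,\eta_m)$. Write $\xi=h_{11}$, $c_j=h_{1j}^2\geq0$ and $\p_j=\p/\p\eta_j$ for $j\geq2$. Expanding the principal minors of $h$ gives
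$$\sigma_l(h)=\xi\sigma_{l-1}(\eta)+\sigma_l(\eta)-\sum_jc_j\p_j\sigma_{l-1}(\eta).$$
With the notation $\hat f=mf-xf'$, we therefore have
\begin{align}
mD(f(h))&=\xi f'[\eta]+\hat f[\eta]-\sum_jc_j\,\p_j\big(f'[\eta]\big)&&(\deg f\leq m),\label{exp1}\\
mD(Wf(h))&=Q\,f[\eta]&&(\deg f\leq m-1),\label{exp2}
\end{align}
where the second formula comes directly from the definition of $D$. We write $P_0(h-t)$ for the value of $P_0$ at $h-tg$, with $s$ and $W$ fixed. This substitution replaces $(\xi,\eta)$ by $(\xi-t,\eta-t)$ and leaves the $c_j$ unchanged.

\begin{prop}\label{real}
If $ms^2+2kQ\geq0$, then the monic polynomial $t\mapsto P_0(h-t)$ of degree $2k$ has only real roots.
\end{prop}

For diagonal $h$ this is close to a special case of the monotone column permanent theorem \cite{BHVW}. We give a direct proof, in which the off-diagonal terms are handled as in the Lieb-Sokal lemma \cite{LS}.

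\begin{proof}
By \eqref{exp1} and \eqref{exp2}, $mP_0=F(\xi,\eta)-\sum_jc_j\p_j(\psi'[\eta])$, where
\begin{align*}
F(\xi,\eta)&=\big(\xi\psi'+\hat\psi-2kQ\chi\big)[\eta]\\
&=\Big(\chi\cdot\big\{x\big(2k\xi+(m-2k)x\big)-ms^2-2kQ\big\}\Big)[\eta].
\end{align*}
For $\xi,x\in\C_+$ the expression in braces is nonzero, because a product of two elements of $\C_+$ never lies in $[0,\infty)$. By the Grace-Walsh-Szeg\H o theorem, $F$ is stable. So is $\psi'[\eta]$.

Fix $\eta\in\C_+^{m-1}$. The function $F/\psi'[\eta]$ has the form $\xi+F_0(\eta)$ and has no zero $\xi\in\C_+$, so $\im F_0(\eta)\geq0$. As a function of $\eta_j$, $\psi'[\eta]$ is affine with no zero in $\C_+$, so $\im\big(\p_j(\psi'[\eta])/\psi'[\eta]\big)\leq0$. It follows that
$$\im\frac{mP_0}{\psi'[\eta]}\geq\im\xi>0\qquad\text{for }(\xi,\eta)\in\C_+^m .$$
Hence, for real $h$, the real polynomial $P_0(h-t)$ has no root with $\im t<0$.
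\end{proof}

\begin{defi}
Suppose that $ms^2+2kQ\geq0$ and $P_0\neq0$. The \emph{index} of $(h,s,W)$ is the number of positive roots of $P_0(h-t)$, counted with multiplicity.
\end{defi}

Since the roots are real and continuous, the index is locally constant. When $W=0$ and $z$ is the vector of eigenvalues of $h$, we speak of the index of $z$. In this case
$$P_0=\psi[z],\qquad\frac{P_1}{P_0}=A(z):=\frac{(x\psi)[z]}{\psi[z]}.$$
Inequalities between vectors are understood entrywise.

\begin{lemm}\label{compare}
We have $\p A/\p z_i\geq0$ wherever $\psi[z]\neq0$. Suppose that $\psi[z]\neq0$, $\psi(b)\neq0$, and that $z$ and $b\one$ have the same index. If $z\geq b\one$, then $A(z)\geq b$. If $z\leq b\one$, then $A(z)\leq b$. In both cases equality holds only for $z=b\one$.
\end{lemm}

\begin{proof}
For $z\in\C_+^m$ and $\im y\leq0$, the Grace-Walsh-Szeg\H o theorem gives $((x-y)\psi)[z]\neq0$, that is, $A(z)\neq y$. So $A$ maps $\C_+^m$ into $\C_+$. Evaluating $A$ at $z+i\varepsilon v$, where $z$ is real and $v$ has positive entries, and letting $\varepsilon\downarrow0$, we get $\p_vA\geq0$. This gives the first claim.

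Along the segment from $b\one$ to $z$, each ordered root of $P_0(h-t)$ is monotone by Lemma \ref{mono}. It has the same strict sign at both ends, because the indices agree. So $A$ is smooth and monotone on the segment. Finally, $A(t\one)=t$ and the symmetry of $A$ give $\p A/\p z_i=1/m$ at $b\one$. Hence the inequality is strict unless $z=b\one$.
\end{proof}

The next lemma lets us discard the first row of $h$.

\begin{lemm}\label{boundary}
Let $f\in\mathcal Z$ with $2\leq\deg f\leq m$. If $\tau_{f'}(\eta)=0$, then $D(f(h))\leq0$.
\end{lemm}

\begin{proof}
We have $f'[\eta]=0$. By Lemma \ref{tau}(i), $f'[\eta]$ stays nonnegative when $\eta_j$ is increased, so $\p_j(f'[\eta])\geq0$. In view of \eqref{exp1}, it remains to show that $\hat f[\eta]\leq0$.

Let $\Lambda(t)=\hat f[\eta+t]/f'[\eta+t]$. For $\zeta,t\in\C_+$, stability gives
$$\zeta+\Lambda(t)=\frac{m\,f[(\zeta,\eta+t)]}{f'[\eta+t]}\neq0 .$$
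Hence $\im\Lambda\geq0$ on $\C_+$. For real $t>0$ we have $f'[\eta+t]>0$, so $\Lambda$ is real, smooth and nondecreasing on $(0,\infty)$. Thus $\hat f[\eta+t]\leq\Lambda(1)f'[\eta+t]$ for $0<t\leq1$. Now let $t\to0$.
\end{proof}

We can now prove the main inequality.

\begin{prop}\label{newton}
Let $2k+2\leq m$ and $Q\geq0$. Suppose that $(h,s,W)$ has index $2k$, so that $P_0>0$, and that $a=P_1/P_0>s$. Then
$$P_0P_2\leq P_1^2 .$$
Equality holds only if $W=0$ and $h=ag$.
\end{prop}

For $s=0$ and $W=0$ this is Newton's inequality. For $W=0$ it is an inequality for real-rooted combinations of the $\sigma_l$, of the kind studied by Ren \cite{Ren} and Hu-Ren-Wang \cite{HRW}. The latter paper also shows that such inequalities can fail when $\psi$ has non-real roots. The new point here is the presence of $W$, which need not be small or commute with $h$.

\begin{proof}
The quadratic polynomial $\Phi(y)=P_2-2yP_1+y^2P_0$ has minimum value $\Phi(a)=(P_0P_2-P_1^2)/P_0$. We shall find a value of $y$ at which the coefficient of $\xi$ in $\Phi(y)$ vanishes and $\Phi(y)\leq0$. Lemma \ref{tau}(iii) is used whenever the symbol $\preceq$ appears.

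\medskip
\noindent\emph{Step 1. We show that $\tau_{\psi'}(\eta)>0$.}
Put $t_0=\tau_{\psi'}(\eta)$. Lemma \ref{boundary}, applied to $h-t_0g$, gives $D(\psi(h-t_0))\leq0$. Since $\chi\preceq\psi'=2kx\chi$, we also have $\chi[\eta-t_0]\geq0$. Therefore
$$P_0(h-t_0)=D(\psi(h-t_0))-\frac{2kQ}m\chi[\eta-t_0]\leq0 .$$
As the index is $2k$, $P_0(h-t)>0$ for all $t\leq0$. Hence $t_0>0$.

\medskip
\noindent\emph{Step 2. We show that $\psi[\eta]>0$ and $\chi[\eta]>0$.}
For $y\leq s$ let $f_y=(x-y)\psi$. Then
$$f_y'=\chi\cdot\big((2k+1)x^2-2kyx-s^2\big).$$
The quadratic factor has a nonnegative root, and its value at $y$ is $y^2-s^2$, which is nonpositive when $0\leq y\leq s$. So its larger root is at least $y$, and $(x-y)\chi\preceq f_y'$. If $\tau_{f_y'}(\eta)=0$, then Lemma \ref{boundary} yields
$$(a-y)P_0=D(f_y(h))-\frac{2kQ}m\big((x-y)\chi\big)[\eta]\leq0,$$
contradicting $a>s\geq y$. Thus the continuous function $y\mapsto\tau_{f_y'}(\eta)$ has no zero on $(-\infty,s]$.

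As $y\to-\infty$, we have $|y|^{-1}f_y'\to\psi'$, and the roots stay at most $s$. By Lemma \ref{tau}(ii) and Step 1, the above function is positive. Finally,
$$\chi\preceq\psi\preceq f_s'=\chi\cdot(x-s)\big((2k+1)x+s\big),$$
which proves the claim.

\medskip
\noindent\emph{Step 3. The choice of $y$.}
For $y\in\R$ let $F_y=(x-y)^2\psi$. Then
$$F_y'=2\chi\cdot(x-y)\,\omega,\qquad\omega(x)=(k+1)x^2-kyx-s^2 .$$
As in Step 2, $\tau_{F_y'}(\eta)\to\tau_{\psi'}(\eta)>0$ when $y\to-\infty$. Since $y$ is a root of $F_y'$, Lemma \ref{tau}(i) shows that $\tau_{F_y'}(\eta)<0$ for large $y$. We may therefore fix $y$ with
$$\tau_{F_y'}(\eta)=0 .$$
By \eqref{exp2} and Lemma \ref{boundary},
\begin{equation}\label{Phi}
\Phi(y)=D\Big(\cR^k\big((h-y)^2-W\big)\Big)=D(F_y(h))-\frac QmZ\leq-\frac QmZ,
\end{equation}
where
$$Z=\big(2k(x-y)^2\chi+\psi\big)[\eta].$$

\medskip
\noindent\emph{Step 4. We show that $Z>0$.}
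Let $\beta\geq0$ be the larger root of $\omega$, and note that $\omega(y)=y^2-s^2$.

If $y\leq s$, then $\beta\geq y$, so $(x-y)^2\chi\preceq F_y'$. Hence $Z\geq\psi[\eta]>0$ by Step 2.

If $y>s$, then $\omega\big(\frac{ky}{k+1}\big)=-s^2\leq0$ shows that $y-\beta\leq\frac y{k+1}$. Consequently
$$\gamma:=2y-(2k+1)(y-\beta)\geq\frac y{k+1}>0 .$$
We use the identity
$$2k(x-y)^2+x^2-s^2=(2k+1)(x-y)(x-\beta)+\gamma(x-y)+y^2-s^2 .$$
Since $(x-y)(x-\beta)\chi\preceq F_y'$ and $(x-y)\chi\preceq F_y'$, it gives $Z\geq(y^2-s^2)\chi[\eta]>0$.

\medskip
By \eqref{Phi}, $\Phi(a)\leq\Phi(y)\leq0$, and the inequality is proved. If $\Phi(a)=0$, then $Q=0$, so $W=0$. The eigenvalues $z$ of $h$ then satisfy
$$((x-a)\psi)[z]=P_1-aP_0=0,\qquad((x-a)^2\psi)[z]=\Phi(a)=0 .$$
As $\psi(a)>0$ and $\psi[z]>0$, Lemma \ref{umbilic} gives $h=ag$.
\end{proof}

\section{Rigidity for the quotient $\frac{\cH_{2k+1}}{\cH_{2k}}$}

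We begin by determining the index of an upright hypersurface. The quotient is not yet assumed to be constant.

\begin{prop}\label{index}
Let $M=I\times_\la N(\kappa)$ satisfy $(\la')^2\geq\kappa$ and $\la''\geq0$, and assume $\la'>0$ if $\kappa>0$. Let $\Sigma$ be a closed upright hypersurface on which $\cH_{2k}$ has no zero. Then $\kappa\neq0$. The index equals $k$ everywhere if $\kappa<0$, and $2k$ everywhere if $\kappa>0$. Moreover,
\begin{equation}\label{ab}
a(p_+)\geq b(r_+),\qquad a(p_-)\leq b(r_-),
\end{equation}
and equality at $p_+$ implies that $h=b(r_+)g$ there.
\end{prop}

\begin{proof}
We have $Q=q|\nabla r|^2$ and $|\nabla r|\leq1$. By \eqref{sq},
$$ms^2+2kQ=\big(m-2k|\nabla r|^2\big)s^2+2k|\nabla r|^2\frac{\la''}\la\geq0 .$$
So the index $\iota$ is defined at each point, and it is constant because $\Sigma$ is connected.

At $p_\pm$ we have $W=0$. For $h=bg$, the roots of $P_0(h-t)$ are $b-s$ and $b+s$, each taken $k$ times. By \eqref{extreme} and Lemma \ref{mono}, the roots $t_1\leq\dots\leq t_{2k}$ for $\Sigma$ satisfy
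\begin{align*}
t_1&\geq b-s,&t_{k+1}&\geq b+s&&\text{at }p_+,\\
t_k&\leq b-s,&t_{2k}&\leq b+s&&\text{at }p_- .
\end{align*}
None of these roots is zero.

If $\kappa>0$, then $b>s$, and the first line gives $\iota=2k$. If $\kappa\leq0$, then $|b|\leq s$. The first line gives $\iota\geq k$ and the second gives $\iota\leq k$, so $\iota=k$.

Suppose $\kappa=0$, so that $s=|b|$. Since $t_1<0$ at $p_+$ and $t_{2k}>0$ at $p_-$, we get $\la'(r_+)<0<\la'(r_-)$. This contradicts $\la''\geq0$.

Hence $\kappa\neq0$. Then $\psi(b)\neq0$ and $b\one$ has index $\iota$. The remaining assertions follow from \eqref{extreme} and Lemma \ref{compare}.
\end{proof}

The assumption $\la'>0$ is no restriction in what follows. Indeed, $\la'$ has no zero when $(\la')^2\geq\kappa>0$. Replacing $(r,\nu)$ by $(-r,-\nu)$ preserves $\Theta$, the conditions \eqref{cond1} and \eqref{cond2}, and the constancy of the quotient.

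\medskip
\noindent\textit{Proof of Theorem \ref{thm1}:}
By \eqref{cond1}, $\la''\geq0$ and $b$ is nondecreasing. Since $a$ is constant, Proposition \ref{index} gives
$$b(r_+)\leq a\leq b(r_-)\leq b(r_+).$$
So $b\equiv a$ on $[r_-,r_+]$. Consider the nonempty closed set
$$K=\{p\in\Sigma:\ r(p)=r_+,\ \Theta(p)=1\}.$$
Any $p\in K$ can serve as $p_+$, so $h=ag$ at $p$ by the equality case of Proposition \ref{index}. By \eqref{HP}, $T$ is at $p$ a positive multiple of $\psi(a)g=\kappa^k\la^{-2k}g$. As $\kappa\neq0$, $T$ is definite near $p$.

Near $p$ we also have $\Theta>0$ and $\la^2(1-\Theta^2)=|\nabla\phi|^2$. Thus \eqref{Lphi} becomes
$$T^{ij}\nabla_i\nabla_j\phi=(m-2k)\cH_{2k}\,a\la(1-\Theta)=\frac{(m-2k)\,a\,\cH_{2k}}{\la(1+\Theta)}\,|\nabla\phi|^2 .$$
We regard this as a linear elliptic equation for $\phi$ with a smooth first order term and no term of order zero. Since $\phi$ attains its maximum at $p$, Hopf's strong maximum principle shows that $\phi$ is constant near $p$. Therefore $K$ is open, and $K=\Sigma$. So $\Sigma$ is the slice $\{r_+\}\times N$, and the quotient equals $(m-2k)b(r_+)$.
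\qed

\medskip
\noindent\textit{Proof of Theorem \ref{thm2}:}
We may assume $\la'>0$. By \eqref{cond2} and \eqref{sq}, we have $q\geq0$ and $\la''\geq0$, and $s$ is nondecreasing. Proposition \ref{index} shows that the index is $2k$ and that
$$a\geq b(r_+)>s(r_+)\geq s\qquad\text{on }\Sigma .$$
So Proposition \ref{newton} applies at every point of $\Sigma$. By Proposition \ref{mink},
$$0=\int_\Sigma\la'(P_1-aP_0)\,d\mu=\int_\Sigma u\,(P_2-aP_1)\,d\mu=\int_\Sigma u\,\frac{P_0P_2-P_1^2}{P_0}\,d\mu .$$
The last integrand is nonpositive, since $u\geq0$. Hence $h=ag$ and $W=0$ on the closure of the nonempty open set $U=\{u>0\}$.

Let $V=\Sigma\setminus\overline U$. On this open set $u=0$ and $|\nabla r|=1$. By \eqref{hess}, $h(\nabla\phi)=0$ there, so $\det h=0$ on $\overline V$. On the other hand, $\det h=a^m>0$ on $\overline U$. Since $\Sigma$ is connected, $V$ is empty.

Thus $\Sigma$ is totally umbilical and $q|\nabla r|^2\equiv0$. If $r$ is not constant, then $q$ vanishes at each regular value of $r$ in $[r_-,r_+]$, and hence on the whole interval by Sard's theorem. By \eqref{sq}, $\bar g$ then has constant curvature $-s^2$ on $[r_-,r_+]\times N$.
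\qed

\medskip
In the hyperbolic space we lower the degree of the equation instead of raising it. This idea is due to Koh \cite{Koh}, and it is used with the weight $\cosh r-u$ in \cite{SWW}.

\medskip
\noindent\textit{Proof of Theorem \ref{thm3}:}
Take polar coordinates about a point not on $\Sigma$. Then $\la=\sinh r$, $s=1$ and $W=0$. Let $z$ denote the vector of principal curvatures, and choose $\nu$ so that $\Theta=1$ at a maximum point of $r$. At that point $z_i\geq\coth r_+>1$ for all $i$. As in the proof of Proposition \ref{index}, the index is $2k$ everywhere, that is, $\tau_\psi(z)>0$, and $a\geq\coth r_+>1$.

Put
$$f=(x-a)\psi,\qquad\psi_1=\frac{\psi}{x-1},\qquad f_1=(x-a)\psi_1 .$$
The hypothesis says that $f[z]=0$. By Lemma \ref{compare}, the nonconstant rational function $t\mapsto A(z+t)$ is nondecreasing, and hence strictly increasing, on $[0,\infty)$. So $f[z+t]>0$ for $t>0$, which means $\tau_f(z)=0$. Lemma \ref{tau}(iii) now gives $f_1[z]\geq0$ and $\psi_1[z]>0$.

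Since $h$ is a Codazzi tensor and $\deg f_1\leq m-1$, the function $D(f_1(h)\nabla^2\phi)$ is a divergence. (This is the classical Minkowski formula.) As $\nabla^2\phi=(\cosh r-u)g-u(h-g)$, we get
$$\int_\Sigma(\cosh r-u)f_1[z]\,d\mu=\int_\Sigma uf[z]\,d\mu=0 .$$
Since $\cosh r>u$, it follows that $f_1[z]\equiv0$. Then also
$$((x-a)^2\psi_1)[z]=f[z]-(a-1)f_1[z]=0 .$$
Lemma \ref{umbilic}, applied to $\psi_1$, gives $z=a\one$ everywhere. Hence $\Sigma$ is a geodesic sphere.
\qed

\medskip
Finally we record what the argument of \cite{WX} gives for an arbitrary fiber. We finish it by an integration, which is valid even if $E_{(k)}$ degenerates.

\begin{prop}\label{general}
Let $M=I\times_\la N$ be any warped product. Let $\Sigma$ be a closed upright hypersurface on which $E_{(k)}$ is semi-definite, $\cH_{2k}$ has no zero and $\frac{\cH_{2k+1}}{\cH_{2k}}$ is constant. Then $b(r_+)\leq a\leq b(r_-)$. If moreover $\log\la$ is convex on $r(\Sigma)$, then $\Sigma$ is a slice or $\la$ is constant on $r(\Sigma)$.
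\end{prop}

\begin{proof}
The tensor $T/\tr T$ is positive semi-definite and has trace one. So the first claim follows from \eqref{extreme}. If $\log\la$ is convex, then $b\equiv a$ on $r(\Sigma)$. Integrating \eqref{Lphi} gives
$$a\int_\Sigma\la(1-\Theta)\cH_{2k}\,d\mu=0 .$$
Hence either $\Theta\equiv1$ and $\Sigma$ is a slice, or $a=0$ and $\la'\equiv0$ on $r(\Sigma)$.
\end{proof}

\appendix

\section{Kottler-Schwarzschild manifolds}

For $\kappa\in\{1,0,-1\}$, the Kottler-Schwarzschild manifold of mass $\mass$ is the warped product over $N(\kappa)$ with
$$\la'=\sqrt{\kappa+\la^2-2\mass\la^{2-n}}.$$
Here $\la$ ranges over $(\rho_0,\infty)$, where $\rho_0$ is the largest positive zero of the radicand. Differentiating, we find
\begin{equation}\label{kottler}
\la\la''-(\la')^2=-\kappa+n\mass\la^{2-n},\qquad(\la')^2-\kappa=\la^2\big(1-2\mass\la^{-n}\big).
\end{equation}
For $\kappa\leq0$ the first expression is nonnegative for every admissible mass, see \cite[Appendix A]{WX}. So Theorem \ref{thm1} holds in these manifolds without any restriction. The case $\kappa=1$, $\mass>0$ is the anti-de Sitter-Schwarzschild manifold.

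\medskip
\noindent\textit{Proof of Corollary \ref{ads}:}
(i) By \eqref{kottler}, condition \eqref{cond2} holds on $r(\Sigma)$. Since $q=n\mass\la^{-n}>0$, the second alternative in Theorem \ref{thm2} cannot occur.

(ii) If $\la(r_+)^{n-2}\leq n\mass$, then $\log\la$ is convex on $r(\Sigma)$. As $\la$ is strictly increasing, Proposition \ref{general} shows that $\Sigma$ is a slice.

Now suppose $\la(r_+)^{n-2}>n\mass$. From
$$b^2=1+\la^{-n}\big(\la^{n-2}-2\mass\big)$$
we see that $b>1$ exactly where $\la^{n-2}>2\mass$. Proposition \ref{general} gives $b(r_-)\geq b(r_+)>1$, and so $\la(r_-)^{n-2}>2\mass\geq1$. Hence $\la(r_-)^n>2\mass$, and (i) applies.
\qed

\section{Examples}

The first two examples come from the theorem of Crandall and Rabinowitz \cite[Theorem 1.7]{CR}, which we use in the following form. Let $\mathcal F(\rho,v)$ be a smooth map between Banach spaces, depending on a real parameter $\rho$, with $\mathcal F(\rho,0)=0$. Suppose that $\p_v\mathcal F(\rho_0,0)$ has one-dimensional kernel $\R v_0$, and that its range has codimension one and does not contain $\p_\rho\p_v\mathcal F(\rho_0,0)v_0$. Then $\mathcal F$ has a curve of zeros $(\rho_0+o(1),\,\varepsilon v_0+o(\varepsilon))$, $\varepsilon\to0$.

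Let $N=\mathbb S^p\times N'$ with $2\leq p\leq m$, where $\mathbb S^p$ is the unit sphere and $N'$ is a closed manifold of constant curvature, or a point if $p=m$. For the metric $g_N$, the function $L_k$ is a constant $\ell$, and $-2E_{(k)}$ acts on $T\mathbb S^p$ as a constant $\theta$. Assume $\theta\ell\neq0$. Choose $\la$ near a point $\rho_0$ such that $\la(\rho_0)=1$, $\la'(\rho_0)=2$, and
\begin{equation}\label{cross}
\la\la''-(\la')^2+\frac{p\,\theta}{(m-2k)\ell}\quad\text{has a simple zero at }\rho_0 .
\end{equation}
This only restricts $\la''(\rho_0)$ and $\la'''(\rho_0)$.

For a small axially symmetric function $v\in C^{2,\alpha}(\mathbb S^p)$, evaluate
$$\mathcal F(\rho,v)=\cH_{2k+1}-(m-2k)b(\rho)\cH_{2k}=T^{ij}\big(h_{ij}-b(\rho)g_{ij}\big)$$
on the graph $r=\rho+v$ over $N$. The result is an axially symmetric function in $C^\alpha(\mathbb S^p)$. At $v=0$ the tensor $h-b(\rho)g$ vanishes. So $\mathcal F(\rho,0)=0$, and the variation of $T$ does not enter the linearization. The variation of the shape operator is $-\la^{-2}\nabla_N^2v+b'v\,\mathrm{id}$, which gives
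$$\p_v\mathcal F(\rho,0)=\la^{-2k-2}\Big(-\theta\Delta_{\mathbb S^p}+(m-2k)\,\ell\,\big(\la\la''-(\la')^2\big)\Big).$$
At $\rho_0$ this operator is $-\theta(\Delta_{\mathbb S^p}+p)$. Its kernel is spanned by the axial coordinate function $v_0$, and its range is the $L^2$-orthogonal complement of $v_0$. By \eqref{cross}, $\p_\rho\p_v\mathcal F(\rho_0,0)v_0$ is a nonzero multiple of $v_0$.

We obtain non-constant graphs, arbitrarily $C^2$-close to $\{\rho_0\}\times N$, on which $\cH_{2k}$ has no zero and the quotient is constant. They are smooth, because $\mathcal F=0$ is an elliptic equation on $\mathbb S^p$ for small $v$.

\begin{exam}\label{ex1}
Let $n\geq2k+3$ and $p=2$, and let $N'$ have curvature $-\delta<0$. Then
$$\theta=L_k(N'),\qquad\ell=L_k(N')+2kL_{k-1}(N'),\qquad L_j(N')=\frac{(m-2)!}{(m-2-2j)!}(-\delta)^j .$$
For small $\delta$ we have $\theta\ell<0$. By \eqref{cross}, $\la$ is strictly log-convex on a small interval $I$ around $\rho_0$. There $\la''>0$ and $(\la')^2>1$, so $I\times_\la N$ is nonpositively curved. Hence Theorem \ref{thm1} does not extend to arbitrary fibers, even for graphs.
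\end{exam}

\begin{exam}\label{ex2}
Let $p=m$, so that $\kappa=1$ and $m\theta=(m-2k)\ell$. Then \eqref{cross} says that $\la\la''-(\la')^2+1$ has a simple zero at $\rho_0$. Given $\varepsilon>0$, on a small interval $I$ around $\rho_0$ we have $(\la')^2>1$ and $\la\la''-(\la')^2\geq-1-\varepsilon$. No open part of $I\times_\la\mathbb S^m$ has constant curvature. Thus the constant $-\kappa$ in Theorem \ref{thm2} is sharp.
\end{exam}

The last example shows that the second alternative in Proposition \ref{general} does occur.

\begin{exam}\label{ex3}
Let $\la\equiv1$ and $N=\mathbb S^{2k}\times\mathbb T^{m-2k}$, with a flat torus as second factor. Let $\Sigma=\Sigma'\times\mathbb T^{m-2k}$, where $\Sigma'\subset\R\times\mathbb S^{2k}$ is a non-constant graph that is $C^2$-close to a slice. Then $\cH_{2k}=L_k(\Sigma')>0$, and $T$ is $\cH_{2k}$ times the orthogonal projection onto the torus directions. Since $h$ vanishes in these directions, $\cH_{2k+1}=0$. So the quotient is constant and conditions (a), (b) and (c) of the introduction hold, but $\Sigma$ is not a slice.
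\end{exam}

\end{document}
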